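\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\co}{\colon}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\up}{\mathcal{U}}
\newcommand{\low}{\mathcal{L}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\norm}[1]{\langle #1\rangle}
\newcommand{\mand}{\quad\text{and}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[A short proof for generalized Kuperberg invariants]{A short proof of invariance for generalized Kuperberg invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kashaev and Virelizier proved that a good pair for an involutory Hopf algebra in a symmetric monoidal category yields an invariant of closed oriented 3-manifolds. We give a short proof of their theorem, in the same generality, by following the words read along the upper circles of a Heegaard diagram. The argument also shows that the two signs in the definition of the invariant always coincide.
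\end{abstract}

\maketitle

\section{Introduction}

In 1991, Kuperberg \cite{Ku} obtained invariants of 3-manifolds by evaluating Heegaard diagrams in finite-dimensional involutory Hopf algebras. Kashaev and Virelizier \cite{KV} let the Hopf algebra live in any symmetric monoidal category, and replaced its integral and cointegral by a \emph{good pair} $(\phi,\Omega)$. The proof of their main theorem, the only one we know in this generality, takes several pages of graphical calculus. Since $\phi$ need not be a trace, much of it concerns the base points of the circles. A related construction for Hopf superalgebras, under different hypotheses, is due to L\'opez Neumann \cite{LN}.

In this paper, we prove that theorem (Theorem~\ref{thm-main}) in about a page. The saving has three sources. First, we record a diagram by one word for each upper circle, so that every move is a substitution in these words and no permutation has to be computed. Second, we move base points across positive intersection points only. This removes the antipode from the base point argument and leaves one identity with a one-line proof (Lemma~\ref{lem-leg}). Third, a single duality disposes of all statements about lower circles. As a by-product, the two signs attached to a good pair are equal (Corollary~\ref{cor-sign}), a fact we have not found in the literature.

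The simplification is in the algebra. The plan of checking the Reidemeister--Singer moves is Kuperberg's, and is also followed in \cite{KV}. Lemma~\ref{lem-leg} is the antipode-free case of \cite[Lemma~1(c)]{KV}, and our proof shortens the computation given there. The duality is observed in \cite[Sections~4.2 and~4.4]{KV}. Over a field, it is customary to write Kuperberg's invariant with elements (see for instance \cite{KS}). No result of \cite{KV} is assumed below.

Section~\ref{sec-alg} fixes the algebraic notation, and Section~\ref{sec-heeg} recalls Heegaard diagrams and their tensors. Good pairs, the theorem, and its proof are in Section~\ref{sec-inv}.

\section{Algebraic preliminaries}\label{sec-alg}

Throughout, $\sss$ is a symmetric monoidal category with unit object $\un$ and symmetry~$\tau$. It need not be linear or rigid. The endomorphisms of $\un$, called \emph{scalars}, form a commutative monoid acting on all morphisms.

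\subsection{Conventions}
We name morphisms by formulas in which each variable is used exactly once. For example, given $\mu\co A\otimes A\to A$, written as a product, and $f\co A\to A$, the formula $x\otimes y\mapsto y f(x)$ stands for $\mu\tau_{A,A}(f\otimes\id_A)$. A change in the order of the variables always stands for the corresponding symmetry. By Mac Lane's coherence theorem \cite{ML}, such a formula determines a morphism, and an identity between formulas may be applied inside a larger formula. A formal account of this notation is given in \cite{Sh}.

\subsection{Invertible objects}
Let $I$ be an \emph{invertible} object, that is, $I\otimes J\simeq\un$ for some object $J$. Tensoring with $I$ is an equivalence, so every endomorphism $F$ of $I^{\otimes g}$ equals $\norm{F}\,\id$ for a unique scalar $\norm{F}$. Put $\sigma_I=\norm{\tau_{I,I}}$. Then $\sigma_I^2=1$, and a transposition of two factors of $I^{\otimes g}$ is multiplication by $\sigma_I$.

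\subsection{Hopf algebras}
Let $A=(A,\mu,\eta,\Delta,\varepsilon,S)$ be a Hopf algebra in $\sss$ which is \emph{involutory}: $S^2=\id_A$. We write $\mu_n\co A^{\otimes n}\to A$ and $\Delta_n\co A\to A^{\otimes n}$ for the iterated product and coproduct, with $\mu_0=\eta$ and $\Delta_0=\varepsilon$. In formulas, the unit is written $1$, and $\Delta_n(x)=x_{(1)}\otimes\cdots\otimes x_{(n)}$. The factors $x_{(i)}$ are the \emph{legs} of $x$. Besides (co)associativity and (co)unitality, we use the standard identities
\begin{gather}
\Delta(xy)=x_{(1)}y_{(1)}\otimes x_{(2)}y_{(2)},\qquad \Delta(1)=1\otimes 1,\label{eq-bialg}\\
x_{(1)}S(x_{(2)})=\varepsilon(x)1=S(x_{(1)})x_{(2)},\label{eq-antip}\\
S(xy)=S(y)S(x),\qquad S(1)=1,\qquad \Delta(S(x))=S(x_{(2)})\otimes S(x_{(1)}).\label{eq-anti}
\end{gather}

Let $\sss^\rev$ be the opposite category with the opposite monoidal product. Passing to $\sss^\rev$ reverses the order of composition and the order of tensor factors. It turns $A$ into an involutory Hopf algebra $A^\rev$ with product $\Delta$, coproduct $\mu$, and antipode~$S$.

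\section{Heegaard diagrams and their words}\label{sec-heeg}

\subsection{Diagrams and moves}\label{sect-moves}
A \emph{Heegaard diagram} $D=(\Sigma,\up,\low)$ consists of a closed connected oriented surface $\Sigma$ of genus $g\geq1$ and two mutually transverse families of circles on it, the \emph{upper} family $\up$ and the \emph{lower} family $\low$. Each family consists of $g$ disjoint circles with connected complement. The diagram presents the oriented 3-manifold obtained from $\Sigma\times[0,1]$ by attaching 2-handles along $\low\times\{0\}$ and $\up\times\{1\}$, and then two balls.

Our only topological input is the Reidemeister--Singer theorem (see \cite{Si}, \cite[Theorem~4.1]{Ku}, and \cite[Proposition~2.2]{OS}). It states that every closed connected oriented 3-manifold has a Heegaard diagram, and that any two of its diagrams are related by orientation-preserving homeomorphisms and by the following moves and their inverses.
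\begin{itemize}
\item \emph{Two-point move}: push an arc of an upper circle across an arc of a lower circle, creating a bigon. Isotopies of one family relative to the other decompose into such moves.
\item \emph{Stabilization}: away from all circles, take the connected sum with a torus carrying an upper and a lower circle which meet once.
\item \emph{Slide}: join two circles $u\neq v$ of the same family by a band which otherwise misses all circles. Push a parallel copy $v^*$ of $v$ towards the band, and replace $u$ by the band sum $u'$ of $u$ and $v^*$.
\end{itemize}
Bands crossing the other family give nothing more, since one can first drag $u$ along the band by an isotopy.

\subsection{Tensors and words}
Choose orders on $\up$ and $\low$, and give each circle an orientation and a base point away from the intersection points. A point $c$ where $u\in\up$ meets $l\in\low$ is \emph{positive} if the tangent vectors of $u$ and $l$, in this order, form a positive basis; in other words, if $l$ crosses $u$ from right to left. Put $\kappa_c=0$ if $c$ is positive and $\kappa_c=1$ otherwise.

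Running through the lower circles in order, each from its base point, lists the intersection points. The upper circles list them in a second way. With $|u|$ and $|l|$ denoting the numbers of intersection points on $u$ and $l$, Kuperberg's tensor is
\begin{equation}\label{eq-K}
K_A(D)=\Bigl(\bigotimes_{u\in\up}\mu_{|u|}\Bigr)\,P_D\,\Bigl(\bigotimes_{l\in\low}\Delta_{|l|}\Bigr)\co A^{\otimes g}\to A^{\otimes g}.
\end{equation}
Here $P_D$ carries the factor of each point $c$ from its place in the lower list to its place in the upper list, applying $S^{\kappa_c}$ on the way.

In terms of formulas, each lower circle carries one variable, whose legs are dealt out in order to the intersection points on that circle. If $c$ receives the leg $y$, its \emph{letter} is $x_c=S^{\kappa_c}(y)$. The \emph{word} $w_u$ of an upper circle $u$ is the product of the letters met along $u$. Then $K_A(D)$ is given by the formula $\bigotimes_{u\in\up}w_u$. (An empty word is $1$, and a lower circle with no intersection points applies $\varepsilon$ to its variable.)

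\section{Good pairs and invariants of 3-manifolds}\label{sec-inv}

\subsection{Good pairs}
Set $H=(\mu\otimes\id_A)(\id_A\otimes\Delta)$, so that $H(x\otimes y)=xy_{(1)}\otimes y_{(2)}$. Following \cite{KV}, morphisms $\phi\co A\to I$ and $\Omega\co I\to A$, with $I$ invertible, form a \emph{good pair} if there are a scalar $\nu$ and morphisms $f,h\co A\to A$ such that
\begin{align}
\phi\Omega&=\id_I,\tag{GP1}\\
(\phi\otimes\phi)H&=\phi\otimes\phi, & H(\Omega\otimes\Omega)&=\Omega\otimes\Omega,\tag{GP2}\\
\phi S&=\nu\phi, & S\Omega&=\nu\Omega,\tag{GP3}\\
\phi\mu\tau_{A,A}&=\phi\mu(f\otimes\id_A), & \Delta\Omega&=(f\otimes\id_A)\Delta\Omega,\tag{GP4}\\
\tau_{A,A}\Delta\Omega&=(\id_A\otimes h)\Delta\Omega, & \phi\mu&=\phi\mu(\id_A\otimes h).\tag{GP5}
\end{align}
Necessarily $\nu=\norm{\phi S\Omega}$ and $\nu^2=\norm{\phi S^2\Omega}=1$. In formulas, we omit the variable of $\Omega$.

\begin{lemma}\label{lem-leg}
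Applying $f$ to any one leg of $\Delta_n\Omega$ leaves $\Delta_n\Omega$ unchanged.
\end{lemma}

\begin{proof}
By (GP5), $\Omega_{(1)}\otimes\Omega_{(2)}=h(\Omega_{(2)})\otimes\Omega_{(1)}$. Applying $\id_A\otimes\Delta$ gives
$$
\Omega_{(1)}\otimes\Omega_{(2)}\otimes\Omega_{(3)}=h(\Omega_{(3)})\otimes\Omega_{(1)}\otimes\Omega_{(2)}.
$$
The middle factor on the right is the first leg of $\Omega$, which $f$ fixes by (GP4). So $f$ fixes the middle leg of $\Delta_3\Omega$. Now compose with $\Delta_p\otimes\id_A\otimes\Delta_q$, where $p,q\geq0$.
\end{proof}

\subsection{The invariant}
Let $(\phi,\Omega)$ be a good pair. For an ordered, oriented, based Heegaard diagram $D$ of genus $g$, put
$$
Z(D)=\norm{\phi^{\otimes g}K_A(D)\,\Omega^{\otimes g}}=\Bigl\langle\bigotimes_{u\in\up}\phi(w_u)\Bigr\rangle,
$$
where each lower circle now carries its own copy of $\Omega$. For example, a genus one diagram of the lens space $L(p,1)$ gives $\norm{\phi(\Omega_{(1)}\cdots\Omega_{(p)})}$. Let $\gamma=1$ if $\sigma_I=\nu=1$, and $\gamma=2$ otherwise.

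\begin{theorem}[{\cite[Theorem~1]{KV}}]\label{thm-main}
The scalar $Z(D)^\gamma$ depends only on the closed connected oriented 3-manifold presented by $D$.
\end{theorem}

\begin{corollary}\label{cor-sign}
Every good pair satisfies $\nu=\sigma_I$.
\end{corollary}

Thus $\gamma$ depends only on $I$, and the case $\sigma_I\neq1=\nu$ singled out in \cite[Section~4.4]{KV} never occurs. The theorem is proved in Section~\ref{sect-proof} and the corollary in Section~\ref{sect-proof-cor}.

\subsection{Proof of Theorem~\ref{thm-main}}\label{sect-proof}
Since $\sigma_I^\gamma=\nu^\gamma=1$, it suffices to show that each change of choices and each move multiplies $Z(D)$ by powers of $\sigma_I$ and $\nu$. Homeomorphisms clearly have no effect.

\medskip
\noindent\emph{Duality.}
Passing to $\sss^\rev$ preserves $H$, $\sigma_I$, $\nu$, and (GP1). It exchanges the two halves of (GP2), the two halves of (GP3), and (GP4) with (GP5). So $(\Omega,\phi)$ is a good pair for $A^\rev$. Form $D^\rev$ from $D$ by exchanging $\up$ with $\low$ and reversing their orders, the orientation of $\Sigma$, and the orientations of all circles. Each intersection point keeps its sign, while the two lists are exchanged and read backwards. Hence $K_{A^\rev}(D^\rev)=K_A(D)$ by \eqref{eq-K}, and the two values of $Z$ agree. Whatever we prove below for upper circles and all good pairs therefore holds for lower circles too.

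\medskip
\noindent\emph{Order.}
Transposing two upper circles transposes two factors of $\bigotimes_u\phi(w_u)$, and so multiplies $Z(D)$ by $\sigma_I$.

\medskip
\noindent\emph{Orientation.}
Reversing $u\in\up$ reverses the order of its letters and, since $S^2=\id_A$, replaces each letter $x$ by $S(x)$. By \eqref{eq-anti}, the word $w_u$ becomes $S(w_u)$. By (GP3), $Z(D)$ is multiplied by $\nu$.

\medskip
\noindent\emph{Base point.}
Moving the base point of $u\in\up$ backwards across an intersection point $c$ changes its word from $wx_c$ to $x_cw$. Reversing the lower circle through $c$ multiplies both values of $Z$ by $\nu$, so we may assume that $c$ is positive. Then $x_c$ is a leg of $\Omega$. By (GP4),
$$
\phi(wx_c)=\phi(f(x_c)\,w),
$$
and by Lemma~\ref{lem-leg} the morphism $f$ can be erased from the resulting formula for $Z(D)$. So $Z(D)$ is unchanged.

\medskip
We are now free to adapt the orders, orientations, and base points to each move.

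\medskip
\noindent\emph{Two-point move.}
Let the bigon have vertices $c,c'$ and sides on $u\in\up$ and $l\in\low$. Orient both sides from $c$ to $c'$, and keep the base points off them. Then $c,c'$ are consecutive on both circles and have opposite signs. Their legs are $y_{(1)},y_{(2)}$ for a single leg $y$, and they contribute $y_{(1)}S(y_{(2)})$ or $S(y_{(1)})y_{(2)}$ to $w_u$. By \eqref{eq-antip} this equals $\varepsilon(y)1$, which is the effect of deleting both points.

\medskip
\noindent\emph{Stabilization.}
Put the new circles last and make their intersection point positive. The move adds the tensor factor $\phi\Omega$, which is $\id_I$ by (GP1).

\medskip
\noindent\emph{Slide.}
Let $u,v$ be the first two upper circles, and let $v^*,u'$ be as in Section~\ref{sect-moves}. Orient $v$ so that $v^*$ lies on its right, and put the base points of $u$ and $v$ at the ends of the band. Orient $u$ so that $u'$ runs first along $u$ and then along $v^*$ in the direction of $v$.

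Each intersection point $c\in v$, with leg $y$, acquires a twin $c^*\in v^*$ of the same sign, and the two share the legs $y_{(1)},y_{(2)}$. The lower circle meets $c^*$ just before $c$ if $c$ is positive, and just after $c$ otherwise. So the new letters of $c^*$ and $c$ are
$$
y_{(1)}\otimes y_{(2)}\quad\text{if $c$ is positive},\qquad S(y_{(2)})\otimes S(y_{(1)})\quad\text{if $c$ is negative}.
$$
By \eqref{eq-anti}, in both cases this is the coproduct of the old letter of $c$. By \eqref{eq-bialg}, the new words along $v^*$ and $v$ are therefore the two legs of the old word $w_v$. The slide thus replaces $w_u\otimes w_v$ by
$$
w_u\,(w_v)_{(1)}\otimes(w_v)_{(2)}=H(w_u\otimes w_v),
$$
and $Z(D)$ is unchanged by (GP2). This proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor-sign}}\label{sect-proof-cor}
Two-point moves and slides preserve $Z(D)$ exactly when orders and orientations are carried along, because the adjustments made above contribute the same factor before and after the move.

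Let $D$ be the stabilization of the standard genus one diagram of $S^3$, with upper circles $(u,v)$ and all choices made so that $Z(D)=1$. A band sum $t$ of $u$ and $v$ bounds a pair of pants together with them. Each boundary circle of a pair of pants is a band sum of the other two, so up to isotopy there are slides
$$
(u,v)\longrightarrow(t,v)\longrightarrow(t,u)\longrightarrow(v,u).
$$
Each slide changes the pair of homology classes, which are linearly independent, by a matrix of determinant $1$. The final oriented pair is therefore $(v,-u)$ or $(-v,u)$. (This is the familiar factorization of a quarter turn into three shears.) The resulting diagram differs from $D$ by one transposition and one reversal, so $1=\sigma_I\nu$. Since $\sigma_I^2=1$, we get $\nu=\sigma_I$.\qed

\end{document}
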